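\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fa}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bZ}{\bm{Z}}
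\newcommand{\eps}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ldmrd}[1]{\operatorname{LD-MRD}({\leq}\,#1)}

\begin{document}

\title{Random Gabidulin Codes Attain the Generalized Singleton Bound:\\
A Short Proof for Every Base Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Xing, Yuan, and Zhang (FOCS 2024) proved that a random Gabidulin code of length $n$ and
dimension $k$ over a large field $\F_{q^m}$ attains the generalized Singleton bound in the rank
metric, and so achieves list decoding capacity. Their proof goes through a theory of higher order
MRD codes and the GM-MRD theorem, and in its corrected form it requires $q\geq n-k-1$. Yuan and Zhu
(2026) recently reached capacity for all $q$, but with a gap from the generalized Singleton bound.

In this paper, we give a short, self-contained proof of the exact bound. It holds for every $q$,
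for average-radius list decoding, and with a slightly smaller $m$ than in the original theorem.

The proof rests on one observation. If the evaluation points move while the received word keeps
its agreements with the codewords of a list, then the parity checks supported on each agreement
subspace are eigenvectors of the Jacobian of the received word. Apart from this, we use Cramer's
rule, a dimension count, and the Schwartz--Zippel lemma.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

In the rank metric, a word in $\F_{q^m}^n$ is read as an $m\times n$ matrix over $\F_q$, and two
words are close when their difference has low rank. The basic codes for this metric are the
Gabidulin codes \cite{Del78,Gab85,Rot91}, whose codewords are the evaluations of low-degree
linearized polynomials at $n$ points that are linearly independent over $\F_q$. Every such code
has the largest minimum distance that its dimension allows, i.e., it is a maximum rank distance
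(MRD) code. Its behavior under list decoding, however, depends on the evaluation points.

Guo, Xing, Yuan, and Zhang \cite{GXYZ24} showed that random evaluation points give optimal
combinatorial list decodability. Their argument is long, and after an erratum of July 2026 it
applies only when $q\geq n-k-1$, where $k$ is the dimension of the code. This suggests the
following problem.

\begin{prob}
Is there a direct proof that random Gabidulin codes are optimally list decodable in the rank
metric? Does the statement hold over small base fields such as $\F_2$?
\end{prob}

We answer both questions affirmatively. The proof occupies
Sections~\ref{sec:patterns}--\ref{sec:together} and takes about two pages.

\subsection{List Decodability of Reed--Solomon Codes}

The benchmark comes from the Hamming metric. Shangguan and Tamo \cite{ST20} showed that, up to
rounding, a code of rate $R$ cannot be list decoded with list size $L$ beyond the relative radius
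$\frac{L}{L+1}(1-R)$. This is the \emph{generalized Singleton bound}. It applies to the rank metric
too, because a rank-metric ball contains the Hamming ball with the same center and radius.

Brakensiek, Gopi, and Makam \cite{BGM23} proved that generic Reed--Solomon codes attain this bound.
They did so by relating several notions of higher order MDS codes, which reduced the question to
the GM-MDS theorem of Lovett \cite{Lov18} and of Yildiz and Hassibi \cite{YH19}. Later work
\cite{GZ23,AGL24} traded a small loss in the radius for a much smaller field.

\subsection{List Decodability of Gabidulin Codes}

Wachter-Zeh \cite{Wac13} found exponentially large lists in Gabidulin codes, and Raviv and
Wachter-Zeh \cite{RW16} showed that for some evaluation points such lists occur immediately beyond
the unique decoding radius. Positive results were first obtained for subcodes; see, e.g.,
\cite{GWX16}.

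For the codes themselves, \cite{GXYZ24} carries the program of \cite{BGM23} over to the rank
metric. It proves Hall-type theorems for subspaces, a formula for the dimension of generic
intersections, and the equivalence of three notions of higher order MRD codes. Together with the
duality of Gabidulin codes, these reduce list decoding to the \emph{GM-MRD theorem}, which is
proved by an induction on families of subspace polynomials. The restriction on $q$ arises in that
induction. The same authors \cite{GXYZ25} then reduced $m$ from quadratic to linear in $n$ by
allowing a gap from the generalized Singleton bound, under the same restriction.

Most recently, Yuan and Zhu \cite{YZ26} achieved capacity for every $q$, with $m$ linear in $n$.
They keep the subspace extension lemmas of \cite{GXYZ24} and replace the GM-MRD theorem by an
approximate rank bound. For algebraically independent evaluation points, they show that the total
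distance from any word to $L+1$ distinct codewords exceeds $L(n-k-D)$, where
$D=L\lceil\log_q(L+1)\rceil$. The generalized Singleton bound corresponds to $D=0$.

\subsection{Our Results}

\subsubsection{Optimal List Decodability over Every Base Field}

Throughout, a \emph{random Gabidulin code} is one whose evaluation vector is uniform among the
vectors in $\F_{q^m}^n$ with $\F_q$-linearly independent coordinates.

\begin{thm}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $q$ be any prime power, let $1\leq k<n$, and let $\ell\geq 1$ and $\delta\in(0,1)$. If
$m\geq n(n-k)(\ell+1)+\log_q(1/\delta)$, then with probability at least $1-\delta$, a random
Gabidulin code of length $n$ and dimension $k$ over $\F_{q^m}$ is
$\left(\frac{L}{L+1}(1-k/n),L\right)$-average-radius list decodable in the rank metric for every
$L\in[\ell]$.
\end{thm}

\begin{cor}[Informal version of Corollary~\ref{cor:capacity}]
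For every $q$, a random Gabidulin code of rate $R$ is, with high probability, list decodable up to
radius $1-R-\eps$ with list size at most $(1-R)/\eps$, once $m$ is a large enough multiple of
$n^2/\eps$.
\end{cor}

These statements contain the main results of \cite{GXYZ24} (Theorem~1.3 and Corollary~1.4 there,
with formal versions Theorem~7.2 and Corollary~7.3). To our knowledge, the exact bound was not
previously known for every $q$. Our proof also gives $D=0$ in the bound of Yuan and Zhu
(Corollary~\ref{cor:symbolic}). We do not treat the regime of linear $m$ studied in
\cite{GXYZ25,YZ26}.

\subsubsection{Independence of Parity Checks}

Let $C$ be a Gabidulin code and let $\by\notin C$. Each codeword in a list around $\by$ agrees
with $\by$ on some subspace $V_i\subseteq\F_q^n$. The parity checks of $C$ that lie in the span
of $V_i$ form a space $H_i$ of dimension at least $\dim V_i-k$. All the $H_i$ are orthogonal to
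both $C$ and $\by$, so they lie in a common space of dimension $n-k-1$. If their sum is direct,
then
\[
\sum_i(\dim V_i-k)\leq n-k-1,
\]
which is the desired bound on the list. It therefore suffices to prove that the sum is direct.

\paragraph{Proof by differentiation.}
For most evaluation vectors, the received word and the list can be deformed along with the
evaluation points without losing any agreement. We differentiate this deformation. A linearized
polynomial $f_i$ has a \emph{constant} derivative $f_i'$, and as a result the Jacobian of the
received word acts on $H_i$ as multiplication by $f_i'$. Eigenspaces for different eigenvalues are
independent. If the eigenvalues all coincide, we subtract one of the polynomials from the others
and take $q$-th roots until they do not.

\paragraph{Relation to earlier techniques.}
The linear system~\eqref{eq:system} is essentially that of \cite[Section~3]{GXYZ25}. Yuan and Zhu
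\cite{YZ26} also use a nonzero minor of largest order to compare symbolic and actual evaluation
points, and they use the invariance of the system under $q$-th powers. Direct sums of spaces like
the $H_i$ appear in the equivalence theorems of \cite{BGM23} and \cite[Section~5.2]{GXYZ24}.
Lemma~\ref{lem:lift} is standard linear algebra, the shortest-relation argument in
Section~\ref{sec:independence} is the textbook one for eigenvectors, and taking roots when a
derivative vanishes is a familiar device in positive characteristic. The step that we believe is
new is the eigenvector identity of Lemma~\ref{lem:eigen}. It takes the place of the GM-MRD theorem,
and it lets us dispense with the Hall-type theorems, the equivalences, and the duality theorem.

\section{Preliminaries}

Fix a prime power $q$ and integers $1\leq k<n$. (For $k=n$ the decoding radius is zero and there is
nothing to prove.) Let $[n]=\{1,\dots,n\}$, and let $\bZ=(Z_1,\dots,Z_n)$ be a vector of variables.
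We write $\F$ for a perfect field containing $\F_q$, so every element of $\F$ has a $q$-th root in
$\F$. The main case is $\F=\F_{q^m}$.

We write $\bv\cdot\bx=\sum_j v_jx_j$, and $U^\perp$ for the orthogonal complement of a subspace
$U\subseteq\F^n$ under this form. Powers and univariate polynomials act on vectors coordinate by
coordinate. For a subspace $V\subseteq\F_q^n$, its span $\spa_\F V\subseteq\F^n$ has dimension
$\dim V$ over $\F$, since the rank of a matrix does not change under field extension.

\begin{fa}[Schwartz--Zippel lemma \cite{Sch80,Zip79}]
A nonzero polynomial in $\F_{q^m}[\bZ]$ of total degree at most $d$ vanishes at a uniformly random
point of $\F_{q^m}^n$ with probability at most $d/q^m$.
\end{fa}

\paragraph{$q$-linearized polynomials.}
Let $\mP_k$ be the space of polynomials $f(X)=\sum_{a=0}^{k-1}c_aX^{q^a}$ with $c_a\in\F$. Each
$f\in\mP_k$ is an $\F_q$-linear map on $\F$, and its derivative is the constant $f'=c_0$.

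\subsection{Rank-Metric Codes and Gabidulin Codes}

The \emph{kernel subspace} of $\bx\in\F^n$ is $\ker_{\F_q}(\bx)=\{\bv\in\F_q^n:\bv\cdot\bx=0\}$.
The \emph{rank distance} is
\[
d_R(\bx,\by)=\dim_{\F_q}\spa_{\F_q}\{x_1-y_1,\dots,x_n-y_n\}=n-\dim\ker_{\F_q}(\bx-\by).
\]

\begin{defn}[Gabidulin code]
If the coordinates of $\ba\in\F^n$ are linearly independent over $\F_q$, then
\[
\mG_{n,k}(\ba)=\{f(\ba):f\in\mP_k\}=\spa_\F\{\ba,\ba^q,\dots,\ba^{q^{k-1}}\}.
\]
\end{defn}

For $\bv\in\F_q^n$ we have $\bv\cdot f(\ba)=f(\bv\cdot\ba)$. The map $\bv\mapsto\bv\cdot\ba$ is
injective and a nonzero $f\in\mP_k$ has at most $q^{k-1}$ roots, so
$\dim\ker_{\F_q}(f(\ba))\leq k-1$. Hence $\mG_{n,k}(\ba)$ has dimension $k$ and minimum distance at
least $n-k+1$.

\begin{defn}[Average-radius list decodability]
A code $C\subseteq\F^n$ is \emph{$(\rho,L)$-average-radius list decodable} if
$\sum_{i=0}^L d_R(\by,\bc_i)>(L+1)\rho n$ for all $\by\in\F^n$ and all distinct
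$\bc_0,\dots,\bc_L\in C$. Following \cite{GXYZ24}, we call a $k$-dimensional code $\ldmrd{\ell}$
if this holds with $\rho=\frac{L}{L+1}(1-k/n)$ for every $L\in[\ell]$, i.e., if these sums always
exceed $L(n-k)$.
\end{defn}

A $(\rho,L)$-average-radius list decodable code has at most $L$ codewords in every ball of radius
$\rho n$, so it is $(\rho,L)$-list decodable in the usual sense.

\section{Agreement Patterns}\label{sec:patterns}

In this section, we show that for most $\ba$, a list can be deformed along with $\ba$.

\begin{defn}[Agreement pattern]
An \emph{agreement pattern of order $s\geq1$} is a tuple $\mV=(V_1,\dots,V_s)$ of subspaces of
$\F_q^n$, each of dimension greater than $k$. Its \emph{system at a vector $\bx$} is the
homogeneous linear system
\begin{equation}\label{eq:system}
\bv\cdot\by=\sum_{a=0}^{k-1}c_{i,a}\,\bigl(\bv\cdot\bx^{q^a}\bigr)
\qquad\text{for all } i\in[s]\text{ and }\bv\in V_i
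\end{equation}
in the unknowns $y_1,\dots,y_n$ and $c_{i,a}$.
\end{defn}

We write a solution at $\ba\in\F^n$ as $(\by,f_1,\dots,f_s)$, where $f_i=\sum_a c_{i,a}X^{q^a}$.
In this notation, \eqref{eq:system} says that $V_i\subseteq\ker_{\F_q}(\by-f_i(\ba))$ for every $i$.

\begin{lemma}[Lifting]\label{lem:lift}
For each agreement pattern $\mV$ of order $s$, there is a nonzero polynomial
$\Delta_\mV\in\F_q[\bZ]$ of degree at most $sq^k$ with the following property. If $\ba\in\F^n$ and
$\Delta_\mV(\ba)\neq0$, then every solution at $\ba$ is obtained by substituting $\bZ=\ba$ into a
solution at $\bZ$ with entries in $\F[\bZ]$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix of the system at $\bZ$. Its entries lie in $\F_q[\bZ]$. Choose a nonsingular
square submatrix $A$ of largest size, and let $\Delta_\mV=\det A$. The column of each $y_j$ is
constant and the column of $c_{i,a}$ has degree at most $q^a$. So
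$\deg\Delta_\mV\leq s(1+q+\dots+q^{k-1})\leq sq^k$.

Order the columns so that the rows of $M$ that meet $A$ form a matrix $(A\ \,B)$. These rows span
the row space of $M$ over $\F_q(\bZ)$. Suppose $\Delta_\mV(\ba)\neq 0$, and let
$\bw=(\bw_1,\bw_2)$ be a solution at $\ba$, split in the same way as the columns. Then
$\bw_1=-A(\ba)^{-1}B(\ba)\bw_2$. Define
\[
\widetilde{\bw}=\frac{\Delta_\mV(\bZ)}{\Delta_\mV(\ba)}\,\bigl(-A^{-1}B\bw_2,\ \bw_2\bigr).
\]
By Cramer's rule, its entries are polynomials and $\widetilde{\bw}(\ba)=\bw$. It is annihilated by
$(A\ \,B)$, and therefore by $M$.
\end{proof}

Fix one such polynomial $\Delta_\mV$ for each $\mV$.

\begin{defn}[Regular vector]
A vector $\ba\in\F^n$ is \emph{$t$-regular} if its coordinates are linearly independent over $\F_q$
and $\Delta_\mV(\ba)\neq0$ for every agreement pattern $\mV$ of order at most $t$.
\end{defn}

\section{The Independence Theorem}\label{sec:independence}

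In this section, we prove that the parity checks attached to distinct codewords are independent.
Let $\ba\in\F^n$ be $t$-regular and let $C=\mG_{n,k}(\ba)$. Given an agreement pattern
$(V_1,\dots,V_s)$, define
\[
H_i=C^\perp\cap\spa_\F V_i\qquad\text{for } i\in[s].
\]
Note that $H_i$ depends only on $C$ and $V_i$.

\begin{thm}[Independence theorem]\label{thm:independence}
Suppose an agreement pattern of order $s\leq t$ has a solution $(\by,f_1,\dots,f_s)$ at $\ba$ in
which $f_1,\dots,f_s$ are distinct. Then the sum $H_1+\dots+H_s$ is direct.
\end{thm}

We will derive Theorem~\ref{thm:independence} from the following lemma.

\begin{lemma}[Eigenvector identity]\label{lem:eigen}
Let $(\by,f_1,\dots,f_s)$ be any solution at $\ba$ for an agreement pattern of order $s\leq t$.
Then there is a matrix $J\in\F^{n\times n}$ such that $J\bh=f_i'\,\bh$ for all $i\in[s]$ and
$\bh\in H_i$.
\end{lemma}

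\begin{proof}
By Lemma~\ref{lem:lift}, the solution lifts to a solution $\widetilde{\by},\widetilde{c}_{i,a}$ at
$\bZ$ with entries in $\F[\bZ]$. Write $\partial_j=\partial/\partial Z_j$, and let $J$ be the matrix
whose $j$-th row is $(\partial_j\widetilde{\by})(\ba)$.

Let $\bh\in H_i$. Both sides of \eqref{eq:system} are linear in $\bv$, and $\bh$ is an $\F$-linear
combination of vectors in $V_i$. So, in $\F[\bZ]$,
\[
\bh\cdot\widetilde{\by}=\sum_{a=0}^{k-1}\widetilde{c}_{i,a}\,\bigl(\bh\cdot\bZ^{q^a}\bigr).
\]
The derivative $\partial_j(\bh\cdot\bZ^{q^a})$ equals $h_j$ for $a=0$, and it vanishes for $a\geq1$
since $q=0$ in $\F$. Hence
\[
\bh\cdot\partial_j\widetilde{\by}
=\widetilde{c}_{i,0}\,h_j
+\sum_{a=0}^{k-1}(\partial_j\widetilde{c}_{i,a})\,\bigl(\bh\cdot\bZ^{q^a}\bigr).
\]
Now substitute $\bZ=\ba$. Each $\bh\cdot\ba^{q^a}$ is zero because $\bh\in C^\perp$. What remains
is $(J\bh)_j=c_{i,0}h_j=f_i'h_j$.
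\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Suppose the sum is not direct. Choose a relation $\sum_{i\in I}\bh_i=0$ with
$0\neq\bh_i\in H_i$, where $I\subseteq[s]$ is nonempty and as small as possible. Then $|I|\geq2$.
After discarding the other indices and renumbering, we may assume $I=[s]$. We now change the
solution twice, keeping the pattern and hence the spaces $H_i$ fixed.

First, subtract $f_1(\ba)$ from $\by$ and $f_1$ from every $f_i$. The result is a solution with
$f_1=0$ and $f_2\neq0$.

Second, let $b$ be the least index such that $c_{i,b}\neq0$ for some $i$. As $\F$ is perfect, we
can write $\by=\bz^{q^b}$ with $\bz\in\F^n$, and $f_i=g_i^{q^b}$ with
\[
g_i=\sum_{a=b}^{k-1}c_{i,a}^{1/q^b}X^{q^{a-b}}\in\mP_k.
\]
Every $\bv\in V_i$ has coordinates in $\F_q$, so
\[
\bigl(\bv\cdot(\bz-g_i(\ba))\bigr)^{q^b}=\bv\cdot(\by-f_i(\ba))=0.
\]
Thus $(\bz,g_1,\dots,g_s)$ is again a solution at $\ba$. It has $g_1'=0$, and $g_i'\neq0$ for some
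$i$ by the choice of $b$.

Let $J$ be the matrix that Lemma~\ref{lem:eigen} provides for this solution. Applying $J$ to
$\sum_{i=1}^s\bh_i=0$ gives $\sum_{i=2}^s g_i'\,\bh_i=0$. This relation has at least one and at
most $s-1$ nonzero terms, contradicting the choice of $I$.
\end{proof}

\section{Putting It Together}\label{sec:together}

Fix $\ell\geq1$ and let $t=\min\{\ell+1,n-k\}$. It remains to count dimensions and to check that
most evaluation vectors are regular.

\begin{prop}\label{prop:regular}
If $\ba\in\F^n$ is $t$-regular, then $C=\mG_{n,k}(\ba)$ is $\ldmrd{\ell}$.
\end{prop}

\begin{proof}
Suppose that $L\in[\ell]$, $\by\in\F^n$, and distinct $f_0,\dots,f_L\in\mP_k$ satisfy
$\sum_{i=0}^L d_R(\by,f_i(\ba))\leq L(n-k)$. Then $\by\notin C$, since otherwise at least $L$ of
these distances would be at least $n-k+1$. Let $V_i=\ker_{\F_q}(\by-f_i(\ba))$, so that
$\dim V_i=n-d_R(\by,f_i(\ba))$. The assumption says that
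\begin{equation}\label{eq:bad}
\sum_{i\in I}(\dim V_i-k)\geq n-k
\end{equation}
holds for $I=\{0,\dots,L\}$. Choose an inclusion-minimal $I$ that satisfies \eqref{eq:bad}. By
minimality, every term of the sum is a positive integer and there are at most $n-k$ terms. So
$(V_i)_{i\in I}$ is an agreement pattern of order at most $t$. By
Theorem~\ref{thm:independence}, the sum of the spaces $H_i=C^\perp\cap\spa_\F V_i$ over $i\in I$ is
direct.

Since $C^\perp$ has codimension $k$, we have $\dim H_i\geq\dim V_i-k$. Every vector in $H_i$ is
orthogonal to $C$ and to $\by-f_i(\ba)$, and hence to $\by$. Therefore
\[
\sum_{i\in I}(\dim V_i-k)\leq\sum_{i\in I}\dim H_i\leq\dim\,(C+\F\by)^\perp=n-k-1,
\]
which contradicts \eqref{eq:bad}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $q$ be any prime power, let $1\leq k<n\leq m$ and $\ell\geq1$, and let
$t=\min\{\ell+1,n-k\}$. Choose $\ba$ uniformly among the vectors in $\F_{q^m}^n$ with
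$\F_q$-linearly independent coordinates. Then $\mG_{n,k}(\ba)$ is $\ldmrd{\ell}$ with probability
at least $1-q^{n(n-k)t-m}$.
\end{thm}

\begin{proof}
Let $\gamma=q^{n(n-k)t-m}$. We may assume $\gamma<1$, which forces $m>n$. A subspace of $\F_q^n$ of
dimension greater than $k$ is the kernel of an $(n-k-1)\times n$ matrix over $\F_q$. So there are
at most $tq^{n(n-k-1)t}$ agreement patterns of order at most $t$. The product $\Delta$ of their
polynomials $\Delta_\mV$ is nonzero, and
\[
\deg\Delta\leq t^2q^{n(n-k-1)t+k}\leq\tfrac12\,q^{n(n-k)t}.
\]
The last step uses $2t^2\leq2^{2(t-1)+1}\leq q^{n(t-1)+1}\leq q^{nt-k}$.

By the Schwartz--Zippel lemma, a uniform point of $\F_{q^m}^n$ is a zero of $\Delta$ with
probability at most $\gamma/2$. By a union bound over the nonzero $\bv\in\F_q^n$, its coordinates
are linearly independent over $\F_q$ with probability at least $1-q^{n-m}\geq1/2$. Conditioning on
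the latter event, we see that $\ba$ fails to be $t$-regular with probability at most $\gamma$. The
theorem follows from Proposition~\ref{prop:regular}.
\end{proof}

For comparison, the failure probability in \cite[Theorem~7.2]{GXYZ24} is
$3(n-k)q^{n-k}\cdot\gamma$. Letting the list size grow gives capacity.

\begin{cor}\label{cor:capacity}
Let $R=k/n$, $0<\eps\leq1-R$, and $\delta\in(0,1)$. Suppose
\[
m\geq n(n-k)\cdot\min\{(1-R)/\eps+1,\ n-k\}+\log_q(1/\delta).
\]
Then with probability at least $1-\delta$, a random Gabidulin code of length $n$ and dimension $k$
over $\F_{q^m}$ is $\left(1-R-\eps,\lfloor(1-R)/\eps\rfloor\right)$-average-radius list decodable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\ell=\lfloor(1-R)/\eps\rfloor$, and note that
$\frac{\ell}{\ell+1}(1-R)=1-R-\frac{1-R}{\ell+1}>1-R-\eps$.
\end{proof}

The symbolic Gabidulin code needs no further work.

\begin{cor}\label{cor:symbolic}
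Let $\K$ be any field containing $\F_q$, and let $\alpha_1,\dots,\alpha_n\in\K$ be algebraically
independent over $\F_q$. Then the code $\mG_{n,k}(\ba)$ over $\K$ is $\ldmrd{\ell}$ for all
$\ell\geq1$.
\end{cor}

\begin{proof}
Take $\F$ to be the algebraic closure of $\K$. Each $\Delta_\mV$ is a nonzero polynomial over
$\F_q$, so $\ba$ is $t$-regular for every $t$. By Proposition~\ref{prop:regular}, the code over
$\F$ is $\ldmrd{\ell}$, and it contains the code over $\K$.
\end{proof}

\begin{rmk}
The equivalences of \cite{GXYZ24} can now be run in the opposite direction. By
\cite[Corollary~1.15]{GXYZ24}, which holds for all $q$, a code has the property
$\operatorname{GKP}(\ell)$ defined there, for $\ell\geq2$, exactly when its dual is
$\ldmrd{\ell-1}$. The dual of a random Gabidulin code is a random Gabidulin code of dimension $n-k$
\cite[Section~7]{GXYZ24}. So by Theorem~\ref{thm:main}, a random Gabidulin code of dimension $k$ is
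$\operatorname{GKP}(\ell)$ with probability at least $1-q^{nk\min\{\ell,k\}-m}$. Thus the finite
field GM-MRD theorem \cite[Theorem~1.18]{GXYZ24} also holds for every $q$. This remark is the only
place where we rely on results of that paper.
\end{rmk}

\section{Conclusions and Future Directions}

We have shown that random Gabidulin codes attain the generalized Singleton bound over every base
field, by differentiating the agreement equations with respect to the evaluation points.

We end with two questions. (1) Can evaluation points be found efficiently and deterministically
with $m$ polynomial in $n$? By Proposition~\ref{prop:regular}, it is enough to construct a
$t$-regular vector. (2) Is there an equally short proof for Reed--Solomon codes? There, the
computation of Lemma~\ref{lem:eigen} gives $(J\bh)_j=f_i'(\alpha_j)h_j$. The multiplier now depends
on $j$, so the parity checks need not be eigenvectors, and a further idea seems necessary.

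\end{document}
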